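\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Random metrics and block permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Tubbenhauer's theorem on Marcus's block-permanent inequality, in its full range. The new step removes a block of size two by changing the inner product at random. This replaces the web calculations for three and four blocks by one induction.
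\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

A block of a Gram matrix can be traded for a change of inner product, and this shortens the proof of a recent theorem on permanents.

\subsection{The question}

Let $A=(A_{ij})_{i,j=1}^m$ be a complex Hermitian positive semidefinite matrix with $k\times k$ blocks, and let $G$ be the $m\times m$ matrix with entries $\per A_{ij}$. A conjecture of Marcus \cite{MM} says that $\per A\ge\per G$. We reprove the main theorem of Tubbenhauer \cite{Tu}.

\begin{theorem}\label{thm:main}
The inequality $\per A\ge\per G$ holds in each of the following cases.
\begin{enumerate}
\item $m\le4$, with $k$ arbitrary.
\item $m=5$ and $k\ge3$.
\item $m\ge2$ and
\begin{equation}\label{eq:threshold}
2^k-1\ \ge\ \frac{m(m-1)(2m-1)}{6\lfloor m/2\rfloor}.
\end{equation}
\end{enumerate}
The last case includes every $k\ge2\log_2m$.
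\end{theorem}

\begin{example}
Let $B,C$ be positive semidefinite and take $A_{ij}=\diag(b_{ij},c_{ij})$. Then $\per A=\per B\per C$, and $G$ is the entrywise product $B\circ C$. So the conjecture for $k=2$ and all $m$ contains Chollet's conjecture, for which see \cite{TZ} and \cite[Section~7]{PP}.
\end{example}

\subsection{How does a block become an inner product?}

View $A$ as a Gram matrix and multiply the $k$ vectors of block $i$. This gives a polynomial $F_i$ in orthonormal vectors $e_1,e_2,\ldots$. If the monomials are declared orthogonal, with $\|e^\alpha\|^2=\alpha!$, then
\[
\per A=\|F_1\cdots F_m\|^2,\qquad G=(\langle F_i,F_j\rangle)_{i,j}.
\]

\begin{example}\label{ex:idea}
Suppose $k=2$ and $F_m=e_1e_2$. Multiplication by $F_m$ keeps the monomials orthogonal and multiplies $\|e^\alpha\|^2$ by $(1+\alpha_1)(1+\alpha_2)$. Scaling the inner product on the plane of $e_1,e_2$ by $\sqrt2$ multiplies $\|e^\alpha\|^2$ by $2^{(\alpha_1+\alpha_2)/2}$ instead. Up to degree five the first factor is at least the second. Hence, for $m\le3$, deleting $F_m$ and rescaling does not increase $\per A$.

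The rescaling also adds at least $|\langle F_m,Z\rangle|^2$ to the squared norm of every quadratic form $Z$. By Section~\ref{sec:tangent} this makes up for the deleted row and column of $G$, so $\per G$ does not decrease. We have reduced the inequality to one with fewer blocks.
\end{example}

For $m=4$ the remaining product has degree six, and the comparison fails at $e_1^6$, where it would need $7\ge8$. The remedy is to scale a little less and to add an off-diagonal term with a random phase. That term raises the norm of $e_1e_2$ and leaves the norm of $e_1^6$ alone.

\subsection{Earlier work}

The case $m=2$ is due to Lieb \cite{Lieb}. Older partial results, including Pate's for real matrices, are surveyed in \cite{FZ} and \cite[Section~1.3]{Tu}. The longest part of the proof of Theorem~\ref{thm:main} in \cite{Tu} concerns three and four blocks. It uses transfer identities for symmetric webs and the Gram matrices of several contractions. Prabha and Pattekar \cite{PP}, working with the same polynomials as here, prove $(m,k)=(3,2)$ by hand and $(4,2)$ with computer certificates. They also obtain lower bounds for the gap, which we do not. Further announcements for $k=2$ are reported in \cite{Tu,PP}: by Lavi and by Yi, Gill and Bu for three blocks, and by Petkov for five and six. We have not seen these and do not use them.

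The new argument is Section~\ref{sec:metric}, which takes the place of \cite[Sections~3--5]{Tu}. It has two relatives. T.~Zhang \cite{TZ} bounds a permanent from below by changing the covariance of a Gaussian integral, followed there by Jensen's inequality and here by an induction. Laddha and Pittu \cite{LP} bound permanents from above by Schur complements with the sign reversed, and the matrix $G'+K$ of Section~\ref{sec:tangent} is such a complement.

Sections~\ref{sec:pairs} and~\ref{sec:five} are shortened versions of \cite[Sections~7 and~8]{Tu}, and their ideas come from there. These are the constant $2^k-1$ for a pair, the average over matchings, the splitting of five blocks into three and two, and the positivity of the summed remainder. We dispense with the tridiagonal eigenvalue argument and with the dimension count for a triple.

\subsection{Organization of the paper}

Section~\ref{sec:tools} collects two classical expansions. Three independent comparisons follow, the last two sharing Lemma~\ref{lem:pair}.
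\begin{center}
\begin{tabular}{lll}
Section~\ref{sec:metric} & $m\le4$, $k=2$ & remove one block at a time,\\
Section~\ref{sec:pairs} & the range \eqref{eq:threshold} & split the blocks into pairs,\\
Section~\ref{sec:five} & $m=5$, $k\ge3$ & split them into a triple and a pair.
\end{tabular}
\end{center}
Theorem~\ref{thm:main} is assembled at the end of Section~\ref{sec:five}. Only textbook inequalities are used without proof. Section~\ref{sec:limit}, which is not needed for the theorem, explains why the induction stops at four blocks.

\section{Expanding a product}\label{sec:tools}

\subsection{Polynomials and packets}

Let $V$ be a complex Hilbert space with orthonormal basis $e_1,\ldots,e_d$, where $d\ge2$. Inner products are linear in the second variable. We identify $\Sym V$ with $\C[e_1,\ldots,e_d]$.

\begin{definition}[Fischer product]
Give $\Sym V$ the inner product in which the monomials are orthogonal and $\|e^\alpha\|^2=\alpha!$. For a polynomial $F$, let $F^*$ be the adjoint of multiplication by $F$.
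\end{definition}

Thus $e_i^*=\partial_i$, and for $v\in V$ the operator $v^*$ is the derivation with $v^*w=\langle v,w\rangle$ for $w\in V$. Applying $v_1^*,\ldots,v_n^*$ in turn gives the formula of Marcus and Newman \cite{MN},
\begin{equation}\label{eq:wick}
\langle v_1\cdots v_n,\,w_1\cdots w_n\rangle=\per(\langle v_i,w_j\rangle)_{i,j}.
\end{equation}
In particular the Fischer product does not depend on the orthonormal basis.

\begin{definition}[Packets]
A \emph{packet} of degree $k$ is a product of $k$ vectors of $V$. For packets $F_1,\ldots,F_m$ write $g_{ij}=\langle F_i,F_j\rangle$ and $p_{ij}=|g_{ij}|^2$.
\end{definition}

The name is taken from \cite{Tu}. Realize $A$ as a Gram matrix in some $V$ and let $F_i$ be the product of the vectors in block $i$. By \eqref{eq:wick} we have $G=(g_{ij})$, and Marcus's inequality becomes
\begin{equation}\label{eq:goal}
\|F_1\cdots F_m\|^2\ \ge\ \per G.
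\end{equation}
Replacing $F_i$ by $cF_i$ multiplies each side by $|c|^2$, also for $c=0$. So it suffices to prove \eqref{eq:goal} for packets of norm one.

\subsection{The norm of a product}

The following identity is due to Newman and Shapiro \cite{NS}; see also Reznick \cite{Re}.

\begin{lemma}[Product formula]\label{lem:product}
For all polynomials $F,P$,
\begin{equation}\label{eq:product}
\|FP\|^2=\sum_\alpha\frac1{\alpha!}\,\|(\partial^\alpha F)^*P\|^2.
\end{equation}
If $F$ is homogeneous of degree $k\ge1$, then
\begin{equation}\label{eq:ends}
\|FP\|^2\ \ge\ \|F\|^2\|P\|^2+\|F^*P\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Leibniz's rule for the constant-coefficient differential operator $F^*$ reads
$F^*(FP)=\sum_\alpha\frac1{\alpha!}(\partial^\alpha F)\,(\partial^\alpha F)^*P$.
Pair both sides with $P$ to get \eqref{eq:product}. The terms with $|\alpha|=k$ sum to $\|F\|^2\|P\|^2$, and the term $\alpha=0$ is $\|F^*P\|^2$.
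\end{proof}

\subsection{The linear part of the permanent}\label{sec:tangent}

For $n\times n$ matrices $B,C$ put
\[
L_B(C)=\sum_{i,j}C_{ij}\per B(i|j),
\]
where $B(i|j)$ is $B$ without row $i$ and column $j$.

\begin{lemma}[Tangent inequality]\label{lem:tangent}
If $B,C\succeq0$, then
\[
\per(B+C)\ge\per B+L_B(C)\qquad\text{and}\qquad
0\le L_B(C)\le n\sum_iC_{ii}\per B(i|i).
\]
\end{lemma}

\begin{proof}
Let $B$ and $C$ be the Gram matrices of vectors $v_i$ and $w_i$ lying in two orthogonal subspaces. Put $Q_i=w_i\prod_{j\ne i}v_j$. By \eqref{eq:wick}, $\langle Q_i,Q_j\rangle=C_{ij}\per B(i|j)$. Hence $L_B(C)=\|\sum_iQ_i\|^2\le n\sum_i\|Q_i\|^2$.

Next, $\per(B+C)=\|\prod_i(v_i+w_i)\|^2$. Sort this product by degree in the $w_i$. The parts are orthogonal, and the first two are $\prod_iv_i$ and $\sum_iQ_i$.
\end{proof}

Let $G'$ be $G$ without its last row and column. When $g_{mm}=1$, expansion along that row and column gives
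\begin{equation}\label{eq:laplace}
\per G=\per G'+L_{G'}(K),\qquad K=(g_{im}g_{mj})_{i,j<m}\succeq0.
\end{equation}

\section{Four quadratic packets and a random metric}\label{sec:metric}

We now carry out the plan of Example~\ref{ex:idea} for an arbitrary packet of degree two.

\subsection{Choosing the parameters}

The numbers $t_1,t_2$ below will be the scaling factors, and $\beta$ will be the size of the off-diagonal term.

\begin{lemma}\label{lem:scalar}
Let $\mu_1,\mu_2\ge0$ have sum $2$. Define $t_i$, $S$ and $\beta\ge0$ by
\[
t_i=(1+6\mu_i)^{1/6},\qquad
S=\frac1{12}\sum_{i=1}^2(1+t_i^2+t_i^4),\qquad
\beta^2=\max\{0,\,1-1/S\}.
\]
Then $\beta^2\le1/11$, and $\beta\sqrt{\mu_i}\le t_i-1$ for $i=1,2$.
\end{lemma}

\begin{proof}
Put $s_i=t_i^2\ge1$, so that $s_1^3+s_2^3=14$. By concavity $S\le(1+7^{1/3}+7^{2/3})/6<11/10$, which gives $\beta^2\le1/11$.

With $u=s-1$ we have $1+s+s^2=(s^3+8)/3+2u-u^3/3$. Therefore
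\[
12S=10+\sum_{i=1}^2\bigl(2u_i-u_i^3/3\bigr).
\]
Each summand is at most $2u_i$, and also at most $4\sqrt2/3<2$. Fix $i$ and write $s=s_i$. It follows that $S\le(s+5)/6$, and so $\beta^2\le(s-1)/(s+5)$. We claim that
\[
\beta^2(s+1)(s^2+s+1)\le3(s-1).
\]
For $s\le2$ this holds because $3(s+5)-(s+1)(s^2+s+1)=(2-s)(s^2+4s+7)\ge0$. For $s\ge2$ it holds because $\beta^2\le1/11$, while $s^3\le13$ gives $(s+1)(s^2+s+1)<33$. Finally, since $(t_i+1)^2\le2(s+1)$,
\[
\beta^2\mu_i=\frac{\beta^2(s-1)(s^2+s+1)}6\le\frac{(s-1)^2}{2(s+1)}\le(t_i-1)^2.\qedhere
\]
\end{proof}

\subsection{Trading a packet for a metric}

\begin{definition}[Change of metric]
For a positive definite operator $X$ on $V$, let $\Gamma(X)$ be the algebra endomorphism of $\Sym V$ extending $X$, and put $\langle P,Q\rangle_X=\langle P,\Gamma(X)Q\rangle$.
\end{definition}

By \eqref{eq:wick} this is the Fischer product built from the inner product $\langle v,Xw\rangle$ on $V$. In an orthonormal eigenbasis of $X$, with eigenvalues $\lambda_i$, the monomials stay orthogonal and $\|e^\alpha\|_X^2=\lambda^\alpha\|e^\alpha\|^2$. In particular $X\succeq I$ implies $\|P\|_X\ge\|P\|$.

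\begin{lemma}[The trade]\label{lem:trade}
Let $F$ be a quadratic packet of norm one. There is an operator $X\succeq I$ on $V$, depending on a uniformly random point $\zeta$ of the unit circle, such that
\begin{enumerate}
\item $\E_\zeta\|P\|_X^2\le\|FP\|^2$ for every $P$ of degree at most six,
\item $\E_\zeta\|Z\|_X^2\ge\|Z\|^2+|\langle F,Z\rangle|^2$ for every $Z\in\Sym^2V$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The operator.} Write $F=xy$. After replacing $(x,y)$ by a suitable $(cx,y/c)$, we have $\|x\|=\|y\|$ and $\langle x,y\rangle\in\mathbb R$. Then $x+y\perp x-y$, so we can choose the orthonormal basis with $x=a_1e_1+a_2e_2$, $y=a_1e_1-a_2e_2$ and $a_1,a_2\ge0$. Put $\mu_i=4a_i^4$. Then
\[
F=\tfrac12\bigl(\sqrt{\mu_1}\,e_1^2-\sqrt{\mu_2}\,e_2^2\bigr),\qquad
xx^*+yy^*=\diag(\sqrt{\mu_1},\sqrt{\mu_2},0,\ldots,0)\ \text{ on }V,
\]
and $\mu_1+\mu_2=2\|F\|^2=2$. Take $t_1,t_2,S,\beta$ from Lemma~\ref{lem:scalar} and set
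\[
D=\diag(t_1,t_2,1,\ldots,1),\qquad X=D+\beta(\zeta xy^*+\bar\zeta yx^*).
\]
Since $(x+\bar\zeta y)(x+\bar\zeta y)^*\succeq0$, that lemma gives $X\succeq D-\beta(xx^*+yy^*)\succeq I$.

\emph{The average.} Apply $X$ to every factor of a product of vectors and expand. By linearity we get, for all $P$,
\[
\Gamma(X)P=\sum_{i,j\ge0}\frac{(\beta\zeta x)^i(\beta\bar\zeta y)^j}{i!\,j!}\,\Gamma(D)(y^*)^i(x^*)^jP.
\]
Averaging over $\zeta$ leaves the terms with $i=j$. Pairing with $P$ gives
\begin{equation}\label{eq:average}
\E_\zeta\|P\|_X^2=\sum_{r\ge0}\frac{\beta^{2r}}{(r!)^2}\,\|(F^*)^rP\|_D^2.
\end{equation}

\emph{Proof of (a).} Let $\alpha_1+\alpha_2\le6$. Apply the inequality of arithmetic and geometric means to $\alpha_1$ copies of $1+6\mu_1$, $\alpha_2$ copies of $1+6\mu_2$ and $6-\alpha_1-\alpha_2$ ones. It gives $t_1^{\alpha_1}t_2^{\alpha_2}\le1+\alpha_1\mu_1+\alpha_2\mu_2$. Summing over the monomials of $P$ and then using \eqref{eq:product},
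\[
\|P\|_D^2\le\|P\|^2+\mu_1\|\partial_1P\|^2+\mu_2\|\partial_2P\|^2=\|FP\|^2-\|F^*P\|^2.
\]
It remains to bound the terms $r=1,2,3$ of \eqref{eq:average} by $\|F^*P\|^2$. If $Q$ has degree at most four, then $\|Q\|_D^2\le13^{2/3}\|Q\|^2\le6\|Q\|^2$. Moreover $\|\partial_i^2Q\|^2\le12\|Q\|^2$ and $\sqrt{\mu_1}+\sqrt{\mu_2}\le2$, so $\|F^*Q\|^2\le12\|Q\|^2$. As $\beta^2\le1/11$, the three terms sum to at most
\[
6(\beta^2+3\beta^4+4\beta^6)\|F^*P\|^2\le\|F^*P\|^2.
\]

\emph{Proof of (b).} Let $z_i$ be the coordinate of $Z$ along the unit vector $e_i^2/\sqrt2$. Then $\langle F,Z\rangle=\sqrt{\mu_1/2}\,z_1-\sqrt{\mu_2/2}\,z_2$. Since $\mu_i/2=(t_i^2-1)(1+t_i^2+t_i^4)/12$, the Cauchy--Schwarz inequality gives
\[
|\langle F,Z\rangle|^2\le S\sum_{i=1}^2(t_i^2-1)|z_i|^2\le S\bigl(\|Z\|_D^2-\|Z\|^2\bigr).
\]
By \eqref{eq:average},
\[
\E_\zeta\|Z\|_X^2=\|Z\|_D^2+\beta^2|\langle F,Z\rangle|^2\ge\|Z\|^2+(1/S+\beta^2)|\langle F,Z\rangle|^2,
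\]
and $1/S+\beta^2\ge1$ by the definition of $\beta$.
\end{proof}

\begin{example}
For orthonormal $x,y$ we get $t_1=t_2=7^{1/6}$ and $\beta^2=2-7^{1/3}$. Then $\|x^6\|_X^2=7\|x^6\|^2$ and $\|xy\|_X^2=7^{1/3}+\beta^2=2$. So (a) is an equality at $P=x^6$, and (b) is an equality at $Z=xy$.
\end{example}

\subsection{The induction}

\begin{theorem}[Quadratic packets]\label{thm:quadratic}
The inequality \eqref{eq:goal} holds for $k=2$ and $m\le4$.
\end{theorem}

\begin{proof}
We induct on $m$, for all inner products on $V$ at once. For $m=1$ there is equality. Let $2\le m\le4$ and $\|F_m\|=1$. Take $X$ from Lemma~\ref{lem:trade} with $F=F_m$, and put $G_X=(\langle F_i,F_j\rangle_X)_{i,j<m}$. The product $F_1\cdots F_{m-1}$ has degree at most six. Part (a) of the lemma and the induction hypothesis for $\langle\ ,\ \rangle_X$ therefore give
\[
\|F_1\cdots F_m\|^2\ \ge\ \E_\zeta\|F_1\cdots F_{m-1}\|_X^2\ \ge\ \E_\zeta\per G_X.
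\]
We have $G_X\succeq G'$ because $X\succeq I$. Part (b), applied to the linear combinations of $F_1,\ldots,F_{m-1}$, says that $\E_\zeta G_X-G'\succeq K$. The functional $L_{G'}$ is linear and is nonnegative on positive semidefinite matrices. So Lemma~\ref{lem:tangent} and \eqref{eq:laplace} give
\[
\E_\zeta\per G_X\ \ge\ \per G'+L_{G'}(\E_\zeta G_X-G')\ \ge\ \per G'+L_{G'}(K)=\per G.\qedhere
\]
\end{proof}

\section{Many packets in pairs}\label{sec:pairs}

In this section and the next the packets $F_1,\ldots,F_m$ have degree $k$ and norm one.

\subsection{One pair}

\begin{lemma}[Pair bound]\label{lem:pair}
Let $F$ be a packet of degree $k$ and norm one. For every $Z\in\Sym^kV$,
\[
\|FZ\|^2\ge\|Z\|^2+(2^k-1)|\langle F,Z\rangle|^2.
\]
\end{lemma}

\begin{proof}
For $0\le j<k$ consider the linear operator $\Lambda_j:Y\mapsto(Y^*F)^*Z$ on $\Sym^jV$, and compute in the orthonormal basis $e^\alpha/\sqrt{\alpha!}$. The squared Hilbert--Schmidt norm of $\Lambda_j$ is the sum of the terms with $|\alpha|=j$ in the expansion \eqref{eq:product} of $\|FZ\|^2$. By Euler's identity,
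\[
\tr\Lambda_j=\Bigl\langle\sum_{|\alpha|=j}\frac{e^\alpha\,\partial^\alpha F}{\alpha!},\,Z\Bigr\rangle=\binom kj\langle F,Z\rangle.
\]
Every $Y^*F$ lies in the span of the $\binom kj$ products obtained by omitting $j$ factors of $F$. Hence $\rk\Lambda_j\le\binom kj$. Now $|\tr\Lambda_j|^2\le\rk(\Lambda_j)\|\Lambda_j\|_{\rm HS}^2$ shows that the terms with $|\alpha|=j$ sum to at least $\binom kj|\langle F,Z\rangle|^2$. Add these bounds to the terms with $|\alpha|=k$, whose sum is $\|Z\|^2$.
\end{proof}

\subsection{Relabeling at random}

\begin{definition}[Matching means]
Let $\E$ denote the mean over the $m!$ relabelings of the packets. For $2r\le m$ put $M_r=\E(p_{12}p_{34}\cdots p_{2r-1,2r})$, with $M_0=1$.
\end{definition}

The product of the $p_{ij}$ over any $r$ disjoint pairs has mean $M_r$. Both sides of \eqref{eq:goal} are unchanged by relabeling.

\begin{lemma}[Upper bound]\label{lem:upper}
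We have $\per G\le\sum_JM_{|J|}\prod_{j\in J}j^2$, where $J$ runs over the subsets of $\{1,\ldots,m-1\}$ without two consecutive elements.
\end{lemma}

\begin{proof}
For $m\le1$ both sides equal one. For $m\ge2$ let $G''$ be $G$ without its last two rows and columns. Bound $L_{G'}(K)$ in \eqref{eq:laplace} by Lemma~\ref{lem:tangent}, noting that $K_{ii}=p_{im}$, and average. This gives
\[
\per G\le\E\per G'+(m-1)^2\,\E\bigl(p_{m-1,m}\per G''\bigr).
\]
Apply induction to $G'$ with the last packet fixed, and to $G''$ with the last two fixed. The first term yields the sets $J$ that omit $m-1$, and the second yields those that contain it.
\end{proof}

\subsection{Comparing coefficients}

\begin{theorem}[Large blocks]\label{thm:large}
The inequality \eqref{eq:goal} holds if $m\ge2$ and $k$ satisfies \eqref{eq:threshold}.
\end{theorem}

\begin{proof}
Put $n=\lfloor m/2\rfloor$ and $b=2^k-1$. By \eqref{eq:ends} and Lemma~\ref{lem:pair},
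\[
\|F_1\cdots F_m\|^2\ \ge\ \E\prod_{i=1}^n(1+b\,p_{2i-1,2i})=\sum_{r=0}^n\binom nrb^rM_r.
\]
Divide $\{1,\ldots,m-1\}$ into the $n$ groups $\{1,2\},\{3,4\},\ldots$, the last of which may be a singleton. Let $c_i$ be the sum of the squares in group $i$. Condition \eqref{eq:threshold} says that $c_1+\cdots+c_n\le nb$.

A set $J$ in Lemma~\ref{lem:upper} meets each group at most once. So the coefficient of $M_r$ there is at most the $r$th elementary symmetric function of $c_1,\ldots,c_n$. By Maclaurin's inequality \cite[Theorem~52]{HLP}, this function is at most $\binom nr\bigl((c_1+\cdots+c_n)/n\bigr)^r\le\binom nrb^r$. Since $M_r\ge0$, the theorem follows.
\end{proof}

\section{Five packets and a triangle}\label{sec:five}

Let $m=5$ and $k\ge3$, so that $2^k-1\ge7$. For $k=3$ the bound from pairs is too small, and we use a triple to account for the $3$-cycles in $\per G$.

\subsection{One triple}

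\begin{definition}[Cycle means]
Write $g=g_{12}$ and $h=g_{13}g_{32}$. Put $R=\E(p_{45}|h|^2)$ and
\begin{align*}
C_3&=\E(\bar gh),& C_{32}&=\E(p_{45}\,\bar gh),\\
C_4&=\E(g_{12}g_{23}g_{34}g_{41}),& C_5&=\E(h\,g_{24}g_{45}g_{51}).
\end{align*}
\end{definition}

Each $C$ is the mean of $\prod_ig_{i,\sigma(i)}$ over the permutations $\sigma$ of the indicated cycle type. It is real, because inverting $\sigma$ conjugates the product.

\begin{lemma}[Triple bound]\label{lem:triple}
For $N=\|F_1F_2F_3\|^2$ we have
\[
\E N\ge1+7M_1+20C_3,\qquad
\E(p_{45}N)\ge M_1+7M_2+C_{32}+\tfrac{27}4R.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pair} with $F=F_3$ to linear combinations of the other four packets. It shows that the matrix
\[
T_{ij}=\langle F_iF_3,F_jF_3\rangle-g_{ij}-7g_{i3}g_{3j}\qquad(i,j\ne3)
\]
is positive semidefinite. By \eqref{eq:ends} and $\|F_1^*(F_2F_3)\|\ge|\langle F_1F_3,F_2F_3\rangle|$,
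\[
N\ge1+7p_{23}+T_{22}+|g+7h+T_{12}|^2.
\]
For any $w\in\C$ the inequality $|z|^2\ge2\Re(\bar wz)-|w|^2$ turns this into
\begin{equation}\label{eq:test}
N\ge1+7p_{23}+2\Re\bigl(\bar w(g+7h)\bigr)-|w|^2+\bigl[T_{22}+2\Re(\bar wT_{12})\bigr].
\end{equation}

First take $w=\frac{10}7g$. The sum $\sum_{i,j\ne3}\bar g_{ij}T_{ij}$ is the trace of a product of two positive semidefinite matrices, so it is nonnegative. It has four diagonal and twelve off-diagonal terms, whence $\E\,T_{22}+3\,\E\Re(\bar gT_{12})\ge0$. As $T_{22}\ge0$ and $\frac{20}7<3$, the bracket in \eqref{eq:test} has nonnegative mean. The other terms have mean $1+(7+\frac{40}{49})M_1+20C_3$. This proves the first bound.

Next take $w=h/2$. Exchanging the labels $1$ and $2$ fixes $p_{45}$. The mean of the bracket over this exchange is $\frac12(T_{11}+T_{22})+\Re(\bar hT_{12})$, which is nonnegative because $|h|\le1$. The other terms equal $1+7p_{23}+\Re(\bar gh)+\frac{27}4|h|^2$. Multiply by $p_{45}$ and average to get the second bound.
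\end{proof}

\subsection{Comparing cycle types}

\begin{theorem}[Five packets]\label{thm:five}
The inequality \eqref{eq:goal} holds for $m=5$ and $k\ge3$.
\end{theorem}

\begin{proof}
By \eqref{eq:ends} and Lemmas~\ref{lem:pair} and~\ref{lem:triple},
\[
\|F_1\cdots F_5\|^2\ge\E\bigl((1+7p_{45})N\bigr)\ge1+14M_1+49M_2+20C_3+7C_{32}+47R.
\]
Sorting $S_5$ into conjugacy classes gives
\[
\per G=1+10M_1+15M_2+20C_3+20C_{32}+30C_4+24C_5.
\]
We have $M_2\le M_1$ since $p_{ij}\le1$. Apply the Cauchy--Schwarz inequality to the means of
\[
(g_{12}g_{34})(g_{23}g_{41}),\qquad(\bar g\,g_{54})(h\,g_{45}),\qquad(g_{24}g_{51})(h\,g_{45}).
\]
It gives $C_4\le M_2$, $C_{32}\le\sqrt{M_2R}$ and $C_5\le\sqrt{M_2R}$. Hence
\[
\|F_1\cdots F_5\|^2-\per G\ \ge\ 8M_2-37\sqrt{M_2R}+47R,
\]
which is nonnegative because $37^2<4\cdot8\cdot47$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (b) and (c) are Theorems~\ref{thm:five} and~\ref{thm:large}. In part (a) there is equality if $m=1$ or $k=1$, and the case $k=2$ is Theorem~\ref{thm:quadratic}. For $m=2,3,4$ the right side of \eqref{eq:threshold} equals $1,5,7$, so part (c) covers $k\ge3$. Finally, for $m\ge2$ that right side is at most $m(2m-1)/3\le m^2-1$. So \eqref{eq:threshold} holds when $k\ge2\log_2m$.
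\end{proof}

\section{An obstruction in degree eight}\label{sec:limit}

To reach five quadratic packets, the induction would need Lemma~\ref{lem:trade}(a) in degree eight.

\begin{lemma}
For $F=e_1e_2$, no random operator $X\succeq I$ satisfies both Lemma~\ref{lem:trade}(a) in degree eight and Lemma~\ref{lem:trade}(b).
\end{lemma}

\begin{proof}
Taking $P=e_i^8$ in (a) shows that $X_{ii}^8$ has mean at most $9<(4/3)^8$ for $i=1,2$. Put $f(t)=t^2+(t-1)^2$. Since $|X_{12}|^2\le(X_{11}-1)(X_{22}-1)$,
\[
\|F\|_X^2=X_{11}X_{22}+|X_{12}|^2\le\tfrac12\bigl(f(X_{11})+f(X_{22})\bigr).
\]
For $t\ge1$ the function $f$ is increasing and concave in $t^8$. By Jensen's inequality the mean of $\|F\|_X^2$ is at most $f(4/3)=17/9$. But (b) with $Z=F$ requires it to be at least $2$.
\end{proof}

So this method does not prove the case $(m,k)=(5,2)$, which lies outside Theorem~\ref{thm:main}.

\end{document}
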